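\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\com}{com}
\newcommand{\amax}{a_{\max}}
\begin{document}
\title{An asymptotic form of Fox's trapezoidal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_0,\dots,a_d$ be the absolute values of the coefficients of the Alexander polynomial of a non-split alternating link. Fox conjectured in 1962 that this sequence increases up to its middle. We prove an asymptotic form of the conjecture for \emph{every} such link. For $1\le k<d/2$, the inequality $a_k\le a_{k+1}$ holds up to a relative error $O(k^{-1/3}\log d)$. These errors accumulate to at most a factor $O(d^2)$. For $k\ge\varepsilon d$, the inequality holds exactly unless $a_k$ is within a factor $\exp(O(d^{5/6}\log^2n))$ of the largest coefficient, where $n$ is the crossing number.

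We also show that, away from its ends, the sequence is log-concave up to a factor $n^{O(\sqrt d)}$. This is an asymptotic form of Stoimenow's strengthening of the conjecture. The proofs combine a random walk that moves the base point of the diagram with a decomposition of the lattice of Kauffman states into cubes. The exact conjecture remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The \emph{Alexander polynomial} $\Delta_K$ of a link diagram $K$ is a weighted sum over a finite lattice, the lattice of \emph{Kauffman states} \cite{Ka}. Bazier-Matte and Schiffler identified this lattice with the submodule lattice of a quiver representation $T(i)$ \cite{BS1}. They then showed that the $T(i)$ correspond to the variables of one cluster in a cluster algebra \cite{BS2}. As an application, they recovered Murasugi's theorem that the Alexander polynomial of an alternating knot has no gaps. Their argument is that a path in the lattice cannot skip a degree.

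The main open problem about these coefficients asks for much more. Let $K$ be a connected oriented alternating diagram with $n$ crossings. Up to a unit, $\Delta_K(-t)$ equals
\[P_K(t)=a_0+a_1t+\dots+a_dt^d,\qquad a_k=a_{d-k}>0 .\]
Fox's \emph{trapezoidal conjecture} \cite{Fo} predicts that $a_k\le a_{k+1}$ for all $k<d/2$, and that an equality persists up to the middle. Stoimenow conjectured that the sequence is even log-concave \cite{St1}. Both statements are known for special families of links, and both are open in general.

In this article we replace the single path in the lattice by a random one. This yields estimates that hold for all alternating links and reach the middle coefficient.

\subsection{Statement of the main result}
We write $\amax=\max_j a_j$. Logarithms are natural.

\begin{thm}\label{thm main}
Let $K$ be a connected alternating diagram with $n$ crossings and $d\ge1$.
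\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that, for $1\le k<d/2$,
\[a_{k+1}\ \ge\ \Big(1-\frac{C\log d}{k^{1/3}}\Big)\,a_k .\]
\item[(b)] For $0\le k\le d/2$, we have $a_0+a_1+\dots+a_k\le 1152\,d^2a_k$.
\item[(c)] For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that $a_k<a_{k+1}$ whenever
\[\varepsilon d\le k<d/2\qquad\text{and}\qquad a_k\le \exp\big(-C_\varepsilon\,d^{5/6}\log^2n\big)\,\amax .\]
\end{itemize}
\end{thm}

Nothing is assumed about the shape of the diagram. The coefficients typically range over a scale that is exponential in $d$, so the factors in (b) and (c) are small by comparison.

The theorem falls short of Fox's conjecture in two ways. It does not give the exact inequality among coefficients close to $\amax$. Also, part (a) says nothing when $k=O(\log^3d)$.

\subsection{Log-concavity}
Part (c) rests on the following asymptotic form of Stoimenow's conjecture.

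\begin{thm}\label{thm concave}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If $d\ge1$ and $\varepsilon d\le k\le d/2$, then there exists $u\in(0,1]$ such that
\begin{equation}\label{eq support}
a_ju^j\le n^{C_\varepsilon\sqrt d}\,a_ku^k\qquad\text{for all }j.
\end{equation}
Consequently, for $\varepsilon d\le k\le(1-\varepsilon)d$ and $0\le i<k<j\le d$,
\begin{equation}\label{eq concave}
a_k\ \ge\ n^{-C_\varepsilon\sqrt d}\ a_i^{\frac{j-k}{j-i}}\,a_j^{\frac{k-i}{j-i}} .
\end{equation}
\end{thm}

The next result turns a rough bound of the form \eqref{eq support} into a precise comparison of neighbouring coefficients.

\begin{thm}\label{thm smooth}
There is an absolute constant $C$ with the following property. Let $\frac12\le u\le1$, $B\ge1$ and $a_k>1$. Suppose that $a_ju^j\le B\,a_ku^k$ for all $j\le k$. Then
\[u\,a_{k+1}\ \ge\ \bigg(1-C\sqrt{\frac{\log(Bn)\,\log n}{\log a_k}}\,\bigg)a_k .\]
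\end{thm}

\subsection{Applications}
\subsubsection{The middle coefficient}
Fox's conjecture implies that the middle coefficient is at least $\det K/(d+1)$, where $\det K=P_K(1)$. We obtain a polynomial bound unconditionally.

\begin{corollary}\label{cor middle}
If $d\ge1$, then $a_{\lfloor d/2\rfloor}\ge \det K/(2304\,d^2)$.
\end{corollary}

\subsubsection{Limit shapes}
\begin{corollary}\label{cor shape}
Consider a sequence of connected alternating diagrams with $d\to\infty$ and with $n$ bounded by a polynomial in $d$. Suppose that $d^{-1}\log a_{\lfloor xd\rfloor}$ converges locally uniformly on $(0,1)$ to a function $f(x)$. Then $f$ is concave.

Moreover, let $X\subset(0,\frac12)$ be a compact set on which $f<f(\frac12)$. Then all but finitely many of the diagrams satisfy $a_k<a_{k+1}$ for every $k$ with $k/d\in X$.
\end{corollary}

\subsubsection{Floer homology and representations}
\begin{corollary}\label{cor floer}
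Theorems \ref{thm main} and \ref{thm concave} apply to the ranks of the knot Floer homology of an alternating knot, graded by the Alexander grading. For a prime alternating diagram, they also apply to the numbers of submodules of $T(i)$, graded by their degree under the Alexander specialization.
\end{corollary}

\subsection{A few words about the proofs}
The polynomial $P_K$ counts arborescences in a digraph, and the count does not depend on the root. We let the root perform a random walk. Each step changes the degree of the arborescence by at most one, and after $O(n^2)$ steps the initial arborescence has been forgotten. Hence no degree can be much rarer than both of the tails that it separates. This gives part (b). A biased walk, on a diagram cut into thin layers, gives Theorem~\ref{thm concave}.

If $a_k$ is large, then most states of degree $k$ admit many commuting transpositions. So $P_K$ is locally a sum of shifted binomial distributions, which gives Theorem~\ref{thm smooth}. If $a_k$ is small, then all states are close to each other, and a double count applies instead.

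\subsection{Relation to other work}
\subsubsection{Known cases}
Fox's conjecture is known for two-bridge knots \cite{Ha}, for a class of algebraic knots \cite{Mu2}, and in genus two \cite{OS}. Hafner, M\'esz\'aros and Vidinas proved log-concavity for special alternating links \cite{HMV}. Gao and Yuan extended this to flat arrangements \cite{GY1,GY2}. Azarpendar, Juh\'asz and K\'alm\'an treated Murasugi sums of length less than three and links with a dominant twist region \cite{AJK}; see also \cite{MSV}. Saurabh treated four-strand Turk's head links \cite{Sa}.

For arbitrary alternating links, the closest results are the weaker inequalities between consecutive coefficients in \cite{AJK}, and the trapezoidal sequences that Boninger obtains from a refinement of $\Delta_K$ \cite{Bo}. The dimer interpretation of the $F$-polynomials is developed in \cite{MMSV}.

\subsubsection{Sources of the methods}
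The Markov chain on arborescences is that of Anantharam and Tsoucas \cite{AT}, Aldous \cite{Al} and Broder \cite{Br}. The cover time bound follows \cite{AKLLR}. The double count in Lemma~\ref{lem count} is modelled on McMullen's proof of the upper bound theorem \cite{Mc}. The removal of antiparallel twists in Lemma~\ref{lem reduce} follows Stoimenow's method of generators \cite{St2}.

\subsection{Organization of the article}
Sections \ref{sect prelim} and \ref{sect states} collect facts on diagrams, random walks and Kauffman states. Section~\ref{sect examples} shows the two mechanisms of the proof in examples. In section~\ref{sect proof} we deduce Theorem~\ref{thm main} from the results of the next two sections. The random walk and Theorem~\ref{thm concave} are treated in section~\ref{sect walk}, and Theorem~\ref{thm smooth} in section~\ref{sect cubes}. The corollaries are proved in section~\ref{sect appl}.

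\section{Preliminaries}\label{sect prelim}
The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\subsection{Knot theory}
All diagrams are oriented and alternating. A \emph{segment} is an arc between consecutive crossings. The \emph{Seifert graph} has the Seifert circles as vertices and the crossings as edges. For a connected diagram, $d$ is the cycle rank of this graph \cite{Cr,Mu1}. In particular $d\le n-1$.

For a set $J$ of crossings, let $K_J$ be the alternating diagram obtained by the oriented smoothing of all crossings in $J$. We write $K_v$ when $J=\{v\}$. If $K_J$ is connected, then $P_{K_J}$ has degree $d-|J|$.

A bridge $v$ of the Seifert graph is a nugatory crossing. In that case $K$ represents a connected sum of the two components of $K_v$, and $P_K$ is the product of their polynomials.

\subsubsection{Indices}
Number the regions by integers, so that the number increases by one when we cross a segment from right to left. The \emph{index} $\ind(e)$ of a segment $e$ is the smaller of the two adjacent numbers. It is constant along each Seifert circle.

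The two circles at a crossing $v$ have indices $h(v)$ and $h(v)+1$ for some integer $h(v)$. Each of them contains one overpassing and one underpassing segment at $v$.

\begin{lemma}\label{lem cycle}
The function $h$ is constant on every cycle of the Seifert graph.
\end{lemma}
\begin{proof}
Consider a circle of index $i$ on the cycle. The crossings attached to its left side have $h=i$, and those attached to its right side have $h=i-1$. The rest of the cycle is connected and disjoint from this circle, so it lies on one side.
\end{proof}

\subsubsection{Crowell's digraph}
Let $\Gamma_K$ be the digraph whose vertices are the crossings and whose edges are the segments. Each segment is directed from the end where it passes under to the end where it passes over. For $u>0$, give $e$ the weight $w(e)=u^{\ind(e)}$. At $v$, the incoming edges have weights $u^{h(v)}$ and $u^{h(v)+1}$, and so do the outgoing edges.

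An \emph{arborescence} with root $r$ is a spanning tree directed towards $r$. Its weight $w(T)$ is the product of the weights of its edges. After each row $v$ is divided by $u^{h(v)}$, the Laplacian of $\Gamma_K$ is the Alexander matrix of the Wirtinger presentation at $t=-u$. The matrix-tree theorem therefore gives Crowell's formula \cite{Cr}
\begin{equation}\label{eq crowell}
\sum_{T\text{ with root }r}w(T)=u^\kappa P_K(u).
\end{equation}
The integer $\kappa$ does not depend on $r$, by (R1) below. The \emph{level} of $T$ is $\sum_{e\in T}\ind(e)-\kappa$. Thus, for every root, there are exactly $a_k$ arborescences of level $k$.

\subsection{Random walks}
Let $\Gamma$ be a connected weighted digraph in which the incoming and outgoing weights agree at every vertex. Let $W$ be the total weight of the edges. The random walk leaves a vertex along an edge chosen with probability proportional to its weight. In the stationary walk, each step uses the edge $e$ with probability $w(e)/W$.

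Let $\com(x,y)$ be the expected time to go from $x$ to $y$ and back. It satisfies the triangle inequality. We use three standard facts; see \cite[Chapter 2]{AF} for the Markov chain identities.
\begin{itemize}
\item[(R1)] The total weight $\tau(\Gamma)$ of the arborescences does not depend on the root. Indeed, all row sums and column sums of the Laplacian vanish.
\item[(R2)] If an edge $e$ joins $x$ and $y$, then $\com(x,y)\le W/w(e)$. Indeed, the right side is the mean time between two uses of $e$. By touring a spanning tree, we see that the expected time to visit all $N$ vertices is at most $(N-1)W/\min_e w(e)$.
\item[(R3)] The total weight of the directed spanning forests with the two roots $x,y$ is $\tau(\Gamma)\com(x,y)/W$. This follows from Cramer's rule, since the walk started at $y$ visits $y$ on average $\pi(y)\com(x,y)$ times before it reaches $x$. Here $\pi$ is the stationary distribution.
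\end{itemize}

\section{Recollections on Kauffman states}\label{sect states}
\subsection{States and levels}
Fix a segment $i$ of the connected diagram $K$. A \emph{Kauffman state} places a marker in one corner of each crossing. The two regions along $i$ receive no marker, and every other region receives exactly one.

Draw a crossing with both strands pointing upwards. Its left and right corners are \emph{lateral}, and the other two are \emph{vertical}. One vertical corner is called \emph{high} and the other \emph{low}, according to the sign of the crossing. A state with $H$ high and $L$ low markers has \emph{level} $(d+H-L)/2$. We use the following results of Kauffman \cite{Ka}.
\begin{itemize}
\item[(K1)] For every choice of $i$, there are exactly $a_k$ states of level $k$.
\item[(K2)] Smooth each crossing so that its marked corner is joined to the opposite one. This is a bijection from the states to the smoothings of $K$ that consist of a single curve, and hence to the spanning trees of the Tait graph. Whether the marker at $v$ is lateral or vertical is determined by whether $v$ belongs to the tree.
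\item[(K3)] A \emph{transposition} at a segment is available when two diagonally opposite corners among its four corners are marked. It moves these markers to the other two corners, and it changes the level by $\pm1$. If $K$ is prime and has no curls, then the transpositions are the covering relations of a distributive lattice on the states; see also \cite{GL,Pr,BS1}.
\end{itemize}
The lattice in (K3) has length at most $4n^2$. To see this, follow a maximal chain. Two segments with a common corner are transposed alternately, and $i$ is never transposed. So each of the $2n$ segments is transposed at most $2n$ times.

\subsection{Smoothing crossings}
A vertical marker corresponds in (K2) to the oriented smoothing. So if some state has vertical markers on all of $J$, then $K_J$ is connected. In that case, forgetting the markers on $J$ is a bijection from all such states to the states of $K_J$. In particular, every state satisfies $H+L\le d$.

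Let $L_v(k)$ and $H_v(k)$ be the numbers of states of level $k$ with a low, respectively high, marker at $v$.

\begin{lemma}\label{lem smoothing}
\textup{(a)} We have $L_v(k)+H_v(k+1)\le a_{k+1}$.

\textup{(b)} If $K_J$ is connected and $0\le s\le|J|$, then $a_j(K_J)\le a_{j+s}(K)$.
\end{lemma}
\begin{proof}
If $K_v$ is disconnected, then the left side of (a) is zero. Otherwise, the bijection above gives
\[L_v(k)+H_v(k+1)=a_k(K_v)\]
for every choice of $i$. If we choose $i$ along the low corner of $v$, then $L_v=0$, so $a_k(K_v)\le a_{k+1}$. If we choose $i$ along the high corner, then $a_k(K_v)\le a_k$. This proves (a), and (b) follows by induction on $|J|$.
\end{proof}

\begin{lemma}\label{lem reduce}
If $d\ge1$, then $P_K$ is a sum of polynomials $P_{K'}$ of degree $d$, where each $K'$ is a connected alternating diagram with at most $6d$ crossings.
\end{lemma}
\begin{proof}
We use induction on $n$. Untwisting a nugatory crossing does not change $P_K$, so we may assume that the Seifert graph has no bridge. If $n=2$, we are done.

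Suppose that $n>2$ and that no two vertices of valence two are adjacent. Then $d\ge2$. Suppressing these vertices leaves a graph of minimal valence at least three, which has at most $3(d-1)$ edges. Hence $n\le6(d-1)$.

Otherwise, there is a path $v_1,v_2,v_3$ of three edges whose inner vertices have valence two. By Lemma~\ref{lem cycle}, the corresponding two circles bound bigons. Let $K^-$ be obtained by removing two crossings from this twist. The skein relation at $v_2$ gives
\[P_K=\pm P_{K^-}\pm(1+t)P_{K_{v_2}} .\]
A state has at most one vertical marker on $v_1,v_2,v_3$. Counting states gives $\det K=\det K^-+2\det K_{v_2}$, so both signs are positive.

The crossings $v_1,v_3$ are nugatory in $K_{v_2}$. Remove them and take a connected sum with the Hopf link. This gives a diagram with $n-1$ crossings and polynomial $(1+t)P_{K_{v_2}}$. So the induction hypothesis applies to both terms.
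\end{proof}

\section{The idea of the proof in two examples}\label{sect examples}
\subsection{The $(2,n)$ torus link}
Here $P_K=1+t+\dots+t^{n-1}$. The digraph $\Gamma_K$ consists of two oppositely directed $n$-cycles on the same vertices. An arborescence is determined by its root and by one gap between consecutive vertices, and its level records the position of the gap relative to the root. A randomly moving root needs on the order of $n^2$ steps to visit every vertex. This is the source of the factor $d^2$ in Theorem~\ref{thm main}(b).

The lattice of states is a chain, so there are very few transpositions at each state. On the other hand, any two states differ in only one lateral marker. This situation is covered by Lemma~\ref{lem count}.

\subsection{The figure-eight knot}
With the labels of \cite[Section 4.1]{BS2}, the representation $T(5)$ has the $F$-polynomial
\[1+y_1(1+y_4)(1+y_6).\]
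The segments $4$ and $6$ have no common corner, so their transpositions commute. They split the five states into a point and a square, and accordingly $P_K=t+(1+t)^2$. In section~\ref{sect cubes} we show that when $a_k$ is large, almost all states of level $k$ lie in cubes of large dimension.

\section{Proof of the main theorem}\label{sect proof}
We write $S_k=a_0+\dots+a_k$. In this section we use Theorems \ref{thm concave} and \ref{thm smooth}, together with the inequality
\begin{equation}\label{eq valley}
S_k\le32\,n^2a_k\qquad(k\le d/2).
\end{equation}
All three are proved in sections \ref{sect walk} and \ref{sect cubes}, independently of this section.

\subsection{Preparatory lemmas}
Fix a state of level $0$. It has $L-H=d$ and $H+L\le d$. So it has $d$ low markers, and all its other markers are lateral. Let $\Lambda$ be the set of the $d$ crossings with low markers.

For a state $S$, let $\rho(S)$ be the number of its lateral markers on $\Lambda$. Let $\rho=\max_S\rho(S)$.

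\begin{lemma}\label{lem count}
For $k<d/2$, we have $a_{k+1}\ge(1-4\rho/d)\,a_k$.
\end{lemma}
\begin{proof}
A state $S$ of level $k$ has $d-\rho(S)$ vertical markers on $\Lambda$. It therefore has at most $\rho(S)$ vertical markers elsewhere. Since $L-H=d-2k$, it has at least $d-k-\rho$ low markers and at least $k-\rho$ high markers on $\Lambda$. Summing Lemma~\ref{lem smoothing}(a) over $v\in\Lambda$ gives
\[(d-k-\rho)\,a_k+(k+1-\rho)\,a_{k+1}\le d\,a_{k+1}.\]
Hence $(d-k-\rho)a_k\le(d-k+\rho)a_{k+1}$. The claim follows because $d-k\ge d/2$.
\end{proof}

\begin{lemma}\label{lem entropy}
We have $\min(\rho,2k)\le2\log_2S_k+3$.
\end{lemma}
\begin{proof}
We identify states with spanning trees of the Tait graph. Let $T_0$ be the fixed state of level $0$. Pass from $T_0$ to a tree realizing $\rho$ by exchanging one edge at a time. Each exchange changes $\rho(\cdot)$ by at most two. So we meet a tree $T$ with
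\[\min(\rho,2k)-1\le\rho(T)\le2k .\]
Put $\delta=|T\setminus T_0|$. The two trees differ at $2\delta$ crossings, so $2\delta\ge\rho(T)$.

There are at least $2^\delta$ spanning trees between $T\cap T_0$ and $T\cup T_0$. Indeed, if $\delta>0$, then symmetric basis exchange gives $e\in T\setminus T_0$ and $f\in T_0\setminus T$ such that $T-e+f$ and $T_0-f+e$ are trees. Apply induction to the pairs $(T,\,T_0-f+e)$ and $(T-e+f,\,T_0)$. Every tree obtained from the first pair contains $e$, and no tree obtained from the second pair does.

Let $J\subset\Lambda$ be the set of crossings of $\Lambda$ at which $T$ has a vertical marker. All the $2^\delta$ trees above have vertical markers on $J$, so $K_J$ has at least $2^\delta$ states. The degree of $P_{K_J}$ is $\rho(T)\le2k$. By symmetry, at least half of these states have level at most $k$. Lemma~\ref{lem smoothing}(b) now gives $S_k\ge2^{\rho(T)/2-1}$.
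\end{proof}

\subsection{Proof of parts (a) and (b)}
Both inequalities are linear in the coefficients. By Lemma~\ref{lem reduce}, we may therefore assume that $n\le6d$. Part (b) then follows from \eqref{eq valley}.

For part (a), we may assume that $k\ge C_0\log^3d$ for a large absolute constant $C_0$. Otherwise the statement is trivial once $C$ is large.

\medskip\noindent\textbf{First case.} Suppose that $\log S_k\ge k^{2/3}$. By \eqref{eq valley}, we have $\log a_k\ge\frac12k^{2/3}$, and Theorem~\ref{thm smooth} applies with $u=1$ and $B=32n^2$. The relative error is at most $Ck^{-1/3}\log d$.

\medskip\noindent\textbf{Second case.} Suppose that $\log S_k<k^{2/3}$. Lemma~\ref{lem entropy} gives $\min(\rho,2k)\le3k^{2/3}+3<2k$. Hence $\rho\le3k^{2/3}+3$. By Lemma~\ref{lem count}, the relative error is at most $4\rho/d\le Ck^{-1/3}$. \qed

\subsection{Proof of part (c)}
In this proof, the constants $C',C''$ depend only on $\varepsilon$. Put $D=\log(\amax/a_k)$, and assume that $D\ge C_\varepsilon d^{5/6}\log^2n$ with $C_\varepsilon$ large. Let $u$ and $B=n^{C'\sqrt d}$ be given by Theorem~\ref{thm concave}. We may assume that $\log B\le\frac12\varepsilon D$.

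Choose $j\ge d/2$ with $a_j=\amax$. Then \eqref{eq support} gives $u^{j-k}\le Be^{-D}$, so $u\le e^{-D/(2d)}$. The inequality \eqref{eq concave} with $i=0$ gives
\[\log a_k\ge\tfrac kj\log\amax-\log B\ge\tfrac12\varepsilon D .\]

Put $u'=\max(u,\frac12)$. For indices at most $k$, the inequality \eqref{eq support} remains true with $u'$ in place of $u$. Theorem~\ref{thm smooth} therefore gives $u'a_{k+1}\ge(1-\eta)a_k$, where
\[\eta\le C''\sqrt{\frac{\sqrt d\,\log^2n}{D}}\le\frac{C''}{\sqrt{C_\varepsilon}}\,d^{-1/6}.\]
On the other hand,
\[1-u'\ge\min\Big(\frac12,\frac D{4d}\Big)\ge\min\Big(\frac12,\ \frac{C_\varepsilon\log^22}{4}\,d^{-1/6}\Big).\]
For large $C_\varepsilon$, we get $1-\eta>u'$, and hence $a_{k+1}>a_k$. \qed

\section{Moving the root}\label{sect walk}
\subsection{The Markov chain}
Fix $0<u\le1$, and consider all arborescences of $\Gamma_K$, with all roots. One step of the chain is as follows. Let the root $r$ take a step of the random walk, along an edge $e\colon r\to r'$. Add $e$ to the arborescence, and delete the edge $e'$ that leaves $r'$. The result is an arborescence with root $r'$. (If $e$ is a loop, nothing changes.)

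Both $e$ and $e'$ have index $h(r')$ or $h(r')+1$. Therefore \emph{each step changes the level by at most one}.

Let $w(r)$ be the total weight of the edges leaving $r$. The measure $w(r)w(T)$ on arborescences $T$ with root $r$ is stationary. To check this, fix $T'$ with root $r'$. Each edge $e'$ leaving $r'$ closes a unique cycle in $T'$. Let $e$ be the edge of this cycle that enters $r'$. The predecessors of $T'$ are the arborescences $T=T'+e'-e$, and each contributes $w(T)w(e)=w(T')w(e')$. The sum over $e'$ is $w(r')w(T')$, as required.

By \eqref{eq crowell}, under the stationary measure \emph{the level is independent of the root}. It equals $k$ with probability $a_ku^k/P_K(u)$.

\begin{prop}\label{prop valley}
Let $K^1,\dots,K^p$ be connected diagrams, each with at least one crossing, and with at most $n$ crossings in total. Suppose that within each diagram the indices differ by at most $m$. Write
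\[P_{K^1}\cdots P_{K^p}=\sum_j b_jt^j ,\]
and let $A$ be a random variable with $\Pr(A=j)$ proportional to $b_ju^j$. If $\Pr(A\ge k)\ge\frac12$, then
\[\Pr(A\le k)\le32\,p\,n^2u^{-m}\Pr(A=k).\]
\end{prop}
\begin{proof}
Start the $p$ chains independently from their stationary measures, and update them one at a time in cyclic order. At every moment, the sum of the levels is distributed as $A$. It changes by at most one per update.

Suppose that $K^i$ has $n_i$ crossings. By (R2), its root visits every vertex within an expected number of at most $2n_i(n_i-1)u^{-m}$ steps. Run $N=\lceil8n(n-1)u^{-m}\rceil$ rounds. By Markov's inequality, all roots have then visited all their vertices with probability at least $\frac34$.

Let $E$ be the event that this has happened and that the final sum of levels is at least $k$. Then $\Pr(E)\ge\frac14$. Once all vertices have been visited, each arborescence consists of the last edges by which the root left the other vertices. So $E$ is determined by the trajectories of the roots.

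These trajectories are independent of the initial levels. Hence, with probability at least $\frac14\Pr(A\le k)$, the sum starts at a value at most $k$ and ends at a value at least $k$. In that case it equals $k$ at one of the $pN+1\le8pn^2u^{-m}$ moments. A union bound completes the proof.
\end{proof}

Take $p=1$ and $u=1$. For $k\le d/2$, symmetry gives $\Pr(A\ge k)\ge\frac12$. This proves \eqref{eq valley}.

\subsection{The cost of smoothing a crossing}
When $u<1$, the factor $u^{-m}$ can be very large. We will reduce $m$ by cutting the diagram, and the next lemma bounds the cost.

\begin{lemma}\label{lem cost}
If $v$ is not a bridge of the Seifert graph, then $P_K(u)\le nP_{K_v}(u)$ for $0<u\le1$. In particular, $\det K\le n^d$.
\end{lemma}
\begin{proof}
For the moment, let $u$ be any positive number. Put $w_0=u^{h(v)}$ and $w_1=u^{h(v)+1}$. Let $\Gamma'$ be obtained from $\Gamma_K$ by splitting $v$ into two vertices $v_0,v_1$, one on each of its Seifert circles.

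Each $v_i$ has one incoming and one outgoing edge, both of weight $w_i$. Suppressing the two vertices gives $\Gamma_{K_v}$, so $\tau(\Gamma')=w_0w_1\tau(\Gamma_{K_v})$. Moreover, the arborescences of $\Gamma_K$ with root $v$ are the forests of $\Gamma'$ with roots $v_0,v_1$.

Choose a cycle of the Seifert graph through $v$. By Lemma~\ref{lem cycle}, all its circles have index $h(v)$ or $h(v)+1$. They contain an undirected path in $\Gamma'$ from $v_0$ to $v_1$, with at most $n$ edges, each of weight $w_0$ or $w_1$. By (R3) and (R2),
\[\tau(\Gamma_K)=\tau(\Gamma')\,\frac{\com(v_0,v_1)}W\le\frac{n\,\tau(\Gamma')}{\min(w_0,w_1)}=n\max(w_0,w_1)\,\tau(\Gamma_{K_v}).\]

Now let $u\le1$, and multiply the inequalities for $u$ and $u^{-1}$. The product of the two maxima is $u^{-1}$. By \eqref{eq crowell} and the symmetry of the polynomials, we obtain
\[u^{-d}P_K(u)^2\le n^2u^{-1}u^{-(d-1)}P_{K_v}(u)^2 .\]
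This is the first claim. For the second, set $u=1$ and smooth the $d$ crossings outside a spanning tree of the Seifert graph.
\end{proof}

\subsection{Proof of Theorem \ref{thm concave}}
Since $1\le a_j\le n^d$, the choice $u=1$ works when $d$ is bounded. So assume that $d$ is large, and put $m=\lceil\sqrt d\,\rceil$.

Sort the crossings by the residue of $h$ modulo $m$. By Lemma~\ref{lem cycle}, the cycle ranks of the $m$ resulting subgraphs of the Seifert graph add up to $d$. Choose a class $R$ of cycle rank at most $\sqrt d$. Let $J\subset R$ be the complement of a spanning forest of this subgraph. Then $|J|\le\sqrt d$, the diagram $K_J$ is connected, and every crossing of $R\setminus J$ is a bridge for $K_J$. Therefore
\[P_{K_J}=P_{K^1}\cdots P_{K^p}=\sum_{j=0}^{d'}b_jt^j,\qquad d'=d-|J|,\]
where $K^1,\dots,K^p$ are the components of $K_R$ that contain crossings.

On one Seifert circle, the values of $h$ differ by at most one. So within each $K^i$ the function $h$ stays between two consecutive members of the chosen residue class. Hence the indices in $K^i$ differ by at most $m$. Lemmas \ref{lem cost} and \ref{lem smoothing}(b) give
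\begin{equation}\label{eq compare}
P_K(u)\le n^{\sqrt d}P_{K_J}(u)\quad(0<u\le1),\qquad b_j\le a_{j+s}\quad(0\le s\le|J|).
\end{equation}

We now choose $u$ and an integer $k'$ that is a median of the variable $A$ in Proposition~\ref{prop valley}.
\begin{itemize}
\item[-] If $k\ge d'/2$, take $u=1$ and $k'=\lfloor d'/2\rfloor$. Then $0\le k-k'\le|J|$.
\item[-] If $k<d'/2$, take $k'=k$. The probability $\Pr(A\ge k)$ is at least $\frac12$ at $u=1$ and tends to $0$ as $u\to0$. Choose $u\le1$ for which it equals $\frac12$. Then $\frac12\le\frac12P_{K_J}(u)\le n^du^k$, and so $u^{-m}\le(2n^d)^{m/(\varepsilon d)}$.
\end{itemize}
In both cases, $b_{k'}u^{k'}\le a_ku^k$ and $u^{-m}\le n^{C\sqrt d/\varepsilon}$. Since $p\le n$, Proposition~\ref{prop valley} gives
\[P_{K_J}(u)\le64\,n^3u^{-m}\,b_{k'}u^{k'}.\]
Together with \eqref{eq compare}, this yields $P_K(u)\le n^{C_\varepsilon\sqrt d}a_ku^k$, which implies \eqref{eq support}.

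For $k\le d/2$, the inequality \eqref{eq concave} is the weighted geometric mean of the inequalities \eqref{eq support} for $i$ and $j$. For $k>d/2$, it follows by symmetry. \qed

\section{Cubes in the lattice of states}\label{sect cubes}
In this section we prove Theorem~\ref{thm smooth}. We may assume that the expression in parentheses in the theorem is positive. By taking $C$ large, we may then assume that
\[M=\Big\lfloor\frac{\log a_k}{2\log(4n^2+1)}\Big\rfloor\]
exceeds any given absolute constant. Note that $M\le n$, because $a_k\le2^n$.

Remove the nugatory crossings, and write the diagram as a connected sum of prime diagrams. The polynomial $P_K$ is the product of their polynomials. In this section, a \emph{state} is a tuple of states of the prime factors, and its level is the sum of their levels. By (K3), the states form a distributive lattice of length at most $4n^2$, with $a_j$ elements of level $j$.

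\subsection{Most states have many transpositions}
Call a state \emph{rigid} if fewer than $M$ transpositions are available at it.

\begin{lemma}\label{lem rigid}
There are at most $\sqrt{a_k}$ rigid states.
\end{lemma}
\begin{proof}
A finite distributive lattice is the lattice of order ideals in a poset, whose size is the length of the lattice. An ideal is determined by its maximal elements, and these correspond to the elements that it covers. So there are at most $(4n^2+1)^M\le\sqrt{a_k}$ rigid states.
\end{proof}

\subsection{The decomposition}
Two segments are \emph{neighbours} if they have a common corner. Each segment has at most four neighbours. Let $I$ be a set of segments that contains no two neighbours.

A transposition involves only the four corners of its segment. So the transpositions in $I$ commute, and none of them affects the availability of another. They partition the states into cubes. The dimension $N$ of a cube is the number of transpositions in $I$ that are available at any one of its states. By (K3), the cube contributes $t^j(1+t)^N$ to $P_K$, for some $j$.

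\begin{lemma}\label{lem choice}
Let $N_0=M/1100$. One can choose $I$ so that at most $Ca_k/M$ states of level $k$ lie in cubes of dimension less than $N_0$.
\end{lemma}
\begin{proof}
Select each segment independently with probability $\frac12$. Let $I$ consist of the selected segments that have no selected neighbour.

Consider a state that is not rigid. At most $17$ segments lie within distance two of a given one. So among the segments at which a transposition is available, we can find at least $M/17$ whose mutual distances are at least three. These belong to $I$ independently, each with probability at least $\frac1{32}$. By Chernoff's bound, the cube of the state has dimension less than $N_0$ with probability at most $e^{-cM}$.

By Lemma~\ref{lem rigid}, the expected number of states of level $k$ in such cubes is at most $\sqrt{a_k}+e^{-cM}a_k$. This is at most $Ca_k/M$, because $\sqrt{a_k}\ge e^M$.
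\end{proof}

\subsection{Proof of Theorem \ref{thm smooth}}
Fix $I$ as in Lemma~\ref{lem choice}. Put
\[q=\frac u{1+u}\in\Big[\frac13,\frac12\Big],\qquad\theta=\sqrt{\frac{\log(Bn^2)}{N_0}} .\]
Consider a cube of dimension $N\ge N_0$ that meets level $k$. It has $\binom Nx$ states of level $k$, where $x$ is the difference between $k$ and its lowest level. If each state of level $j$ is given the weight $u^j$, then the levels in the cube follow a shifted binomial distribution with parameters $N$ and $q$.

\medskip\noindent\textbf{First case.} Suppose that $x\ge(q+\theta)N$. By Hoeffding's inequality, level $k$ carries at most the fraction $e^{-2\theta^2N}\le(Bn^2)^{-2}$ of the weight of the cube. The levels up to $k$ carry at least half of the weight, because $\lceil qN\rceil$ is at least the median. So all cubes of this kind together contain at most
\[2(Bn^2)^{-2}\,u^{-k}\sum_{j\le k}a_ju^j\le2n^{-3}a_k\]
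states of level $k$. Here we used the hypothesis of the theorem and $k+1\le n$.

\medskip\noindent\textbf{Second case.} Suppose that $x<(q+\theta)N$. Since $u(1-q)=q$, we have
\[u\binom N{x+1}\Big/\binom Nx=\frac{u(N-x)}{x+1}\ge\frac{q-\theta}{q+\theta+1/N_0}\ge1-6\theta-\frac3{N_0}.\]

\medskip
We may assume that the last expression is positive, since otherwise $\theta\ge c$ and the theorem is trivial. Summing over the cubes of the second kind, we obtain
\[u\,a_{k+1}\ge\Big(1-6\theta-\frac3{N_0}\Big)\Big(1-\frac CM-\frac2{n^3}\Big)a_k .\]
Since $\theta\ge M^{-1/2}\ge n^{-1/2}$, the right side is at least $(1-C\theta)a_k$. Finally, $\theta^2\le C\log(Bn)\log n/\log a_k$. \qed

\section{Applications}\label{sect appl}
\subsection{The middle coefficient}
By symmetry, $S_{\lfloor d/2\rfloor}\ge\frac12\det K$. Corollary~\ref{cor middle} now follows from Theorem~\ref{thm main}(b).

\subsection{Limit shapes}
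Take logarithms in \eqref{eq concave} and divide by $d$. The error term is $O(d^{-1/2}\log d)$, so the limit $f$ is concave, and in particular continuous. On the compact set $X$, we therefore have $f\le f(\frac12)-2\gamma$ for some $\gamma>0$. Far enough along the sequence, this gives $a_k\le e^{-\gamma d}\amax$ whenever $k/d\in X$. Since $d^{5/6}\log^2n=o(d)$, Theorem~\ref{thm main}(c) applies. This proves Corollary~\ref{cor shape}.

\subsection{Floer homology and representations}
For an alternating knot, the rank of knot Floer homology in Alexander grading $k-d/2$ is $a_k$ \cite[Theorem 1.3]{OS}. For a prime diagram, the submodules of $T(i)$ correspond to the Kauffman states \cite[Theorem 6.9]{BS1}, and the Alexander specialization of the $F$-polynomial of $T(i)$ is $\Delta_K$. On an alternating diagram, this specialization sends every variable to $-t$ or $-t^{-1}$, so no terms cancel. Hence the $a_k$ count the submodules of each degree. This proves Corollary~\ref{cor floer}.

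\end{document}
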